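\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\pad}{\rule[-3.2ex]{0pt}{7.6ex}}
\DeclareMathOperator{\sign}{sign}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\numberwithin{equation}{section}

\title{A signature formula for the bulk-edge anomalies\\ of the Dirac Hamiltonian}
\author{Claude}
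\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the massive regularized Dirac Hamiltonian on a half-plane, the failure of bulk-edge correspondence is measured by the winding $w_\infty$ of the scattering amplitude at infinite energy. Jud and Tauber tabulated this number over the local self-adjoint boundary conditions, using computer-assisted asymptotic expansions. We give a short proof by hand. The scattering phase is governed by a matrix of size at most two whose eigenvalues stay in the closed upper half-plane. Hence $w_\infty$ is half the difference between the signatures of this matrix at the two ends of the band edge, and the classification can be read off from its entries. The argument also covers the threshold cases left open and corrects the original table in four places.
\end{abstract}

\section{Introduction}

Bulk-edge correspondence equates the Chern number of an energy band with a signed count of edge modes \cite{Hatsugai,GP}. For unbounded operators the count may depend on the boundary condition. This was discovered for shallow-water waves, where the missing integer was found to be a winding number $w_\infty$ of the scattering amplitude at infinite energy \cite{TDV,GJT}. A systematic study of that model is given in \cite{GT}.

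Jud and Tauber \cite{JT} treated the massive regularized Dirac Hamiltonian. They sort its local self-adjoint boundary conditions into seven classes, and their main theorem \cite[Thm.~11]{JT} lists $w_\infty$ in each class, away from some thresholds. Their proof follows the amplitude along a large arc. It expands a determinant by computer algebra, finds a dominant scale in each of many subcases, controls the remainder, and studies the resulting complex curve.

The aim of this paper is to show that only the endpoints of the arc matter. Up to a harmless factor, the determinant in question is that of a matrix $N$, the sum of a Hermitian matrix describing the boundary condition and of the Dirichlet-to-Neumann matrix of the bulk. Conservation of current gives $\Im N\geq0$, so the eigenvalues of $N$ cannot circle the origin. At the endpoints $N$ is Hermitian, and it remains to count its positive and negative eigenvalues there. No rescaling is needed, and we use no result of \cite{JT}.

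Our table agrees with that of \cite{JT} for generic boundary conditions. It differs in four places, where the printed values are incorrect, so what we prove is the corrected statement. Remark~\ref{rem:compare} lists these places and checks three of them independently of our main formula. All comparisons refer to the arXiv version of March 2024.

The tools are classical. The normal form we use for boundary conditions is familiar from quantum graphs \cite{Kuchment}. Writing a scattering phase as the trace of the logarithm of a dissipative matrix, built from a Weyl function, is an idea we take from Behrndt, Malamud and Neidhardt \cite{BMN}. In the topological setting, the closest works are by Kellendonk and Stoiber \cite{KS}, who compare boundary conditions through boundary triples and include the present Hamiltonian among their examples, and by Bal \cite{Bal}, whose general formula contains two spectral asymmetries at infinite momentum akin to our signatures. Both compute the spectral flow through the gap. As noted in \cite{KS}, that index need not agree with the count of modes at the band edge, which is the one tied to $w_\infty$.

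Section~\ref{sec:main} states the results. Section~\ref{sec:bc} puts the boundary conditions in normal form, Section~\ref{sec:S} proves the signature formula, and Section~\ref{sec:class} deduces the classification. Appendix~\ref{app} deals with one degenerate family.

\section{Setting and main results}\label{sec:main}

\subsection{Hamiltonian and boundary conditions}

Let $m,\epsilon>0$ with $2\epsilon m<1$. At momentum $k\in\mathbb R$ along the boundary, the Hamiltonian acts on functions $\psi=(\psi_1,\psi_2)$ of $y\geq0$ by
\[
H=\begin{pmatrix} m-\epsilon k^2+\epsilon\partial_y^2 & -k+\partial_y\\ -k-\partial_y & -m+\epsilon k^2-\epsilon\partial_y^2\end{pmatrix}.
\]
Vectors are columns, and $^*$ is the adjoint. Differentiation gives Green's identity
\begin{equation}\label{eq:green}
\phi^*H\psi-(H\phi)^*\psi=-\epsilon\,\partial_y\big(\phi^*p_\psi-p_\phi^*\psi\big),\qquad
p_\psi:=(-\psi_1',\ \psi_2'+\epsilon^{-1}\psi_1).
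\end{equation}
A local boundary condition is an equation $A\Psi=0$ for $\Psi=(\psi(0),\psi'(0))$, where $A=[B_0+\ii kB_1\,|\,B_2]$ with constant $2\times2$ matrices $B_j$. It is \emph{self-adjoint} if, for almost every $k$, the space $\ker A$ has dimension two and the boundary form $\phi^*p_\psi-p_\phi^*\psi$ vanishes on it.

\begin{prop}\label{prop:normal}
For each self-adjoint local boundary condition there are a fixed subspace $V\subset\C^2$, with orthogonal projection $\Pi$, and a Hermitian operator $T=T_0+kT_1$ on $V$ such that, for almost every $k$, the condition reads
\begin{equation}\label{eq:normal}
\psi\in V,\qquad \Pi p_\psi+T\psi=0\qquad\text{at }y=0.
\end{equation}
\end{prop}

Table~\ref{tab:bc} recalls the seven classes of \cite{JT}, with the same parameters, and gives their normal forms.

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{|c|c|c|}
\hline
Class & $A$ & Normal form\\ \hline\hline
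$\fA_{1,2}$\pad & $\begin{pmatrix}1+\ii kb_{11}&\ii kb_{12}&0&0\\ \ii kb_{21}&1+\ii kb_{22}&0&0\end{pmatrix}$ & $V=0$\\ \hline
$\fA_{1,4}$\pad & $\begin{pmatrix}1+\ii kb_{11}&0&0&0\\ \ii kb_{21}&\alpha-\beta k&0&1\end{pmatrix}$ & $z=(0,1),\quad \tau=\alpha-\beta k$\\ \hline
$\fA_{2,3}$\pad & $\begin{pmatrix}0&1+\ii kb_{12}&0&0\\ \alpha-\beta k&\ii kb_{22}&1&0\end{pmatrix}$ & $z=(1,0),\quad \tau=\beta k-\alpha$\\ \hline
$\fA_{2,4}$\pad & $\begin{pmatrix}a_{11}+\ii kb_{11}&1+\ii kb_{11}/a_{11}&0&0\\ \alpha a_{11}+\epsilon^{-1}+\ii kb_{21}&\ii kb_{21}/a_{11}-\beta k&1/\bar a_{11}&1\end{pmatrix}$ &
$\begin{array}{c}z=(1,-a_{11}),\\ \tau=-|a_{11}|^2(\alpha+\beta k)\end{array}$\\ \hline
$\fA_{3,4}$\pad & $\begin{pmatrix}\alpha_1-\beta_1k&\zeta&1&0\\ \epsilon^{-1}-\bar\zeta&\alpha_2-\beta_2k&0&1\end{pmatrix},\quad \zeta=a_{12}+\ii kb_{12}$ &
$V=\C^2,\ T=\begin{pmatrix}\beta_1k-\alpha_1&-\zeta\\-\bar\zeta&\alpha_2-\beta_2k\end{pmatrix}$\\ \hline
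$\mathfrak B$\pad & $\begin{pmatrix}a_1+\ii k&a_2&\ii\alpha&-\ii\bar\mu\alpha\\ \mu a_1&\mu a_2+\ii k&\ii\mu\alpha&-\ii|\mu|^2\alpha\end{pmatrix}$ &
$\begin{array}{c}V=0\text{ if }\alpha=0;\text{ else }z=(1,\mu),\\ \tau=(\ii a_1+\ii\mu a_2-k)/\alpha-\bar\mu/\epsilon\end{array}$\\ \hline
$\mathfrak C$\pad & $\begin{pmatrix}a_1+\ii k&a_2&0&a_4\\ \mu a_1&\mu a_2&0&\mu a_4\end{pmatrix}$ &
$\begin{array}{c}V=0\text{ if }a_4=0;\text{ else }z=(0,1),\\ \tau=a_2/a_4\end{array}$\\ \hline
\end{tabular}
\caption{The boundary conditions of \cite[Table~1]{JT}. When $V=\C z$ is a line we give $\tau=z^*Tz$. The parameters $\alpha,\beta,\alpha_j,\beta_j$ are real and the others complex, with $a_{11}\neq0$. In $\mathfrak C$ one has $\mu\neq0$ and $(a_2,a_4)\neq0$. In $\mathfrak B$ and $\mathfrak C$, self-adjointness means that $\tau$ is real. (For $\mathfrak B$, this constraint is printed in \cite{JT} with the opposite sign of $a_1$.)}\label{tab:bc}
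\end{table}

\subsection{Scattering amplitude}

For a real transverse momentum $\kappa$, put $r=\sqrt{k^2+\kappa^2}$ and
\[
\omega=\sqrt{r^2+(m-\epsilon r^2)^2},\qquad
\nu=\sqrt{\kappa^2+2k^2+\frac{1-2\epsilon m}{\epsilon^2}},\qquad D=\omega+\epsilon r^2-m .
\]
The equation $H\psi=\omega\psi$ has the solutions $\psi_\out\ee^{\ii\kappa y}$ and $\psi_\ev\ee^{-\nu y}$, where
\begin{equation}\label{eq:modes}
\psi_\out=\begin{pmatrix}u\\1\end{pmatrix},\quad u=-\frac{k-\ii\kappa}{D},\qquad
\psi_\ev=\begin{pmatrix}1\\v\end{pmatrix},\quad v=\frac{\nu-k}{D+\epsilon^{-1}}.
\end{equation}
Since $D=2\epsilon r^2+O(1)$ and $\sqrt2|k|<\nu=O(r)$, we have, uniformly as $r\to\infty$,
\begin{equation}\label{eq:small}
u=O(1/r),\qquad 0<v=O(1/r).
\end{equation}
From now on $r$ is so large that $|u|,v<1$.

The incoming wave is the outgoing one with $\kappa$ replaced by $-\kappa$. Adding to it $S$ times the outgoing wave and a multiple of the evanescent wave, and imposing the boundary condition, Cramer's rule gives the scattering amplitude
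\begin{equation}\label{eq:S}
S(k,\kappa)=-\frac{g(k,-\kappa)}{g(k,\kappa)},\qquad g=\det[A\Psi_\out,A\Psi_\ev].
\end{equation}
Here $\Psi_\out=(\psi_\out,\ii\kappa\psi_\out)$ and $\Psi_\ev=(\psi_\ev,-\nu\psi_\ev)$. The sections of \cite[Sect.~4.1]{JT} differ from \eqref{eq:modes} by scalar factors that are even in $\kappa$, so they give the same $S$.

\begin{prop}\label{prop:S}
Define an operator $N(k,\kappa)$ on $V$ by
\begin{equation}\label{eq:N}
N=T+\Pi Q|_V,\qquad Q=\begin{pmatrix}\nu-vt&t\\ t&\ii\kappa-vt\end{pmatrix},\qquad t=\frac{\epsilon^{-1}-v(\nu+\ii\kappa)}{1-v^2}.
\end{equation}
Then $S=-\bar f/f$ with $f=(1-uv)\det N$, where $\det N=1$ if $V=0$.
\end{prop}

\subsection{Winding number at infinity}

\begin{defn}[\cite{JT}]
For $\lambda,\delta>0$, let $\Gamma_\delta(\lambda)$ be the arc $(k,\kappa)=(-\ell,\delta)/(\ell^2+\delta^2)$, with $\ell$ increasing from $-\lambda$ to $\lambda$. Then
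\[
w_\infty=\lim_{\lambda\to0}\lim_{\delta\to0}\frac1{2\pi\ii}\int_{\Gamma_\delta(\lambda)}S^{-1}\dd S ,
\]
where $S$ is extended by continuity across isolated zeros of $g$ on the arc.
\end{defn}

At the band edge $\kappa=0$, the operator $N$ is Hermitian. For $k\to\pm\infty$ its trace and determinant are convergent Laurent series in $1/|k|$ with finite principal part, so their signs are eventually constant. Its signature, the number of positive minus the number of negative eigenvalues, therefore takes a constant value $\sigma_\pm$ near $k=\pm\infty$.

One degenerate situation has to be set apart. We call a boundary condition \emph{exceptional} if $4\epsilon m=1$, it lies in $\fA_{3,4}$ with $b_{12}=0$ and $|\beta_1|\geq\sqrt2$, and
\begin{equation}\label{eq:exc}
(a_{12},\alpha_2,\beta_2)=\big(\tfrac1{2\epsilon},0,1\big)\qquad\text{or}\qquad (a_{12},\alpha_2,\beta_2)=(0,-\alpha_1,2-\beta_1).
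\end{equation}

\begin{thm}\label{thm:sig}
For every self-adjoint local boundary condition that is not exceptional, $w_\infty$ exists and
\[
w_\infty=\tfrac12(\sigma_--\sigma_+).
\]
\end{thm}

\begin{thm}\label{thm:class}
For non-exceptional boundary conditions, $w_\infty$ has the values listed in Table~\ref{tab:w}. For exceptional ones it is given by the rows $\fA_{1,4}$ with $(\alpha,\beta)=(\alpha_2,\beta_2)$.
\end{thm}

\begin{table}[htb]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|}
\hline
Class & $w_\infty$ & Condition\\ \hline\hline
$\fA_{1,2}$ & $0$ & none\\ \hline
 & $\sign\beta$ & $\beta\neq0$\\
$\fA_{1,4}$ & $0$ & $\beta=0$, $\alpha\neq0$\\
 & $1$ & $\beta=\alpha=0$\\ \hline
$\fA_{2,3}$ & $-h(\beta)$ & $|\beta|\neq\sqrt2$\\ \hline
$\fA_{2,4}$ & $h(\beta|a_{11}|^2)$ & $|\beta||a_{11}|^2\neq\sqrt2$\\ \hline
 & $\sign B_+$ & $B_+B_-<0$\\
 & $0$ & $B_+>0$, $B_->0$\\
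$\fA_{3,4}$ & $2\sign(\sqrt2-\beta_1)$ & $B_+<0$, $B_-<0$\\
 & $-h(\beta_1)$ & $b_{12}=\beta_2=0$, $\alpha_2\neq0$, $|\beta_1|\neq\sqrt2$\\
 & $\#\{s=\pm: E_s<0\}$ & $b_{12}=\beta_2=\alpha_2=0$, $E_+E_-\neq0$\\ \hline
$\mathfrak B$ & $0$ & $\alpha=0$\\
 & $h(1/\alpha)$ & $|\alpha|\neq0,\,1/\sqrt2$\\ \hline
$\mathfrak C$ & $1$ & $a_2=0$\\
 & $0$ & $a_2\neq0$\\ \hline
\end{tabular}
\caption{The anomalies. Here $h(\gamma)=\sign\gamma$ for $|\gamma|>\sqrt2$ and $h(\gamma)=0$ for $|\gamma|<\sqrt2$, while $B_\pm=\beta_2(\beta_1\pm\sqrt2)+|b_{12}|^2$ and $E_\pm=(2\mp\sqrt2)(\beta_1\pm\sqrt2)+|2\epsilon a_{12}\mp\sqrt2|^2$. At the omitted thresholds, $w_\infty$ is still given by Theorem~\ref{thm:sig}.}\label{tab:w}
\end{table}

\begin{rem}\label{rem:compare}
Table~\ref{tab:w} agrees with \cite[Table~2]{JT} except in the following cases.
\begin{itemize}
\item \emph{Class $\fA_{1,4}$ with $\alpha=\beta=0$.} The printed value is $0$. But this condition, $\psi_1=\psi_2'=0$, is also class $\mathfrak C$ with $a_2=0$, where both tables give $1$.
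\item \emph{Class $\mathfrak B$ with $0<|\alpha|<1/\sqrt2$.} The printed value is $0$. But for $\mu\neq0$, Table~\ref{tab:bc} identifies this condition with one in $\fA_{2,4}$ having $a_{11}=-\mu$ and $\beta|a_{11}|^2=1/\alpha$, where both tables give $\pm1$.
\item \emph{Class $\fA_{2,3}$ with $|\beta|<\sqrt2$.} The printed values are in general nonzero. They are derived in \cite[Sect.~5.3]{JT} from a matrix with the row $(\alpha,0,0,1)$ in place of $(\alpha,0,1,0)$. With the correct row and $b_{12}=b_{22}=0$, \eqref{eq:S} gives $g=\alpha-\beta k-\nu+O(1/r)$. Thus $S\to-1$ uniformly and $w_\infty=0$.
\item \emph{Class $\fA_{3,4}$ with $b_{12}=0$, and either $|\beta_1|>\sqrt2$ or $\alpha_2=\beta_2=0$.} The printed value is $\sign\beta_2$, read as $0$ if $\beta_2=0$. In the first case, \cite{JT} cancels a zero of the leading term of $g$, whereas $g$ itself has no zero there unless the condition is exceptional. In the second case, the answer depends on the entry $-vt$ of $Q$, although it tends to zero.
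\end{itemize}
\end{rem}

\section{Self-adjoint boundary conditions}\label{sec:bc}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Use $(\psi,p)=(\psi(0),p_\psi(0))$ as coordinates on $\C^4$. Then $A\Psi=X\psi+Yp$, with $X$ affine in $k$ and $Y$ constant. Let $V=(\ker Y)^\perp$, choose a linear map $Y^+:\C^2\to V$ with $Y^+Y=\Pi$, and set $T=Y^+X|_V$.

Let $(\psi,p)\in\ker A$. Its boundary form with the elements $(0,q)\in\ker A$, $q\in\ker Y$, vanishes, so $\psi\in V$. Applying $Y^+$ to $X\psi+Yp=0$ gives $\Pi p+T\psi=0$. Thus $\ker A$ lies in the two-dimensional space \eqref{eq:normal}, and so equals it. On this space the boundary form is $(T\phi)^*\psi-\phi^*T\psi$, so $T$ is Hermitian.
\end{proof}

The last column of Table~\ref{tab:bc} is obtained as follows. The combinations of rows of $A$ that contain no derivative are the equations of $V$. In $\mathfrak B$ and $\mathfrak C$, one such combination is the second row minus $\mu$ times the first. If $V=\C z$, inserting $\psi=z$ in the remaining row gives $\tau=-z^*p$. In $\fA_{3,4}$ the two rows are, up to sign, those of $p+T\psi=0$. This $T$ is the general Hermitian matrix affine in $k$, so $\fA_{3,4}$ is exactly the case $V=\C^2$.

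\section{The scattering amplitude near infinity}\label{sec:S}

\subsection{Dirichlet-to-Neumann matrix}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Since $uv\neq1$, the vectors $\psi_\out,\psi_\ev$ form a basis. Let $Q$ be the matrix such that $p_\psi=Q\psi$ for both the outgoing and the evanescent wave. We first show that it is given by \eqref{eq:N}.

By \eqref{eq:green}, the boundary form of these two waves is constant in $y$. It decays, so it is zero. As the evanescent wave is real, this says $\psi_\ev^{\mathsf T}Q\psi_\out=\psi_\out^{\mathsf T}Q\psi_\ev$. Hence $Q$ is symmetric, and we put $t=Q_{12}=Q_{21}$. Next, by the definition of $p_\psi$, the difference $Q_{22}-Q_{11}$ is the trace of the map $\psi\mapsto\psi'$ on the span of the two waves, which is $\ii\kappa-\nu$. Finally,
\begin{equation}\label{eq:Qev}
Q\psi_\ev=(\nu,\ \epsilon^{-1}-\nu v).
\end{equation}
The first component gives $Q_{11}=\nu-vt$, whence $Q_{22}=\ii\kappa-vt$. The second gives the stated value of $t$.

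Replace $A$ by the map $(\psi,p)\mapsto(1-\Pi)\psi+T\Pi\psi+\Pi p$. It has the same kernel, so $g$ changes by a factor depending only on $k$, and $S$ does not change. Now
\[
g=\det(1-\Pi+T\Pi+\Pi Q)\,\det[\psi_\out,\psi_\ev]=(uv-1)\det N,
\]
because the first matrix is block triangular on $V^\perp\oplus V$. Reversing $\kappa$ turns $u$ into $\bar u$ and $N$ into $N^*$, and so conjugates $g$.
\end{proof}

The key property of $Q$ is visible in \eqref{eq:N}:
\begin{equation}\label{eq:J}
Q=Q_0+\ii\kappa J,\qquad J=\frac1{1-v^2}\begin{pmatrix}v^2&-v\\-v&1\end{pmatrix}\geq0,\qquad \ker J=\C\psi_\ev,
\end{equation}
where $Q_0$ and $J$ are real symmetric, smooth, and even in $\kappa$.

\subsection{Embedded eigenvalues}

Let $Z$ be the set of points $(k,\kappa)$, $\kappa\geq0$, where $\psi_\ev\in V$ and $N\psi_\ev=0$. At such a point the evanescent wave satisfies the boundary condition by itself.

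\begin{lem}\label{lem:Z}
If the boundary condition is not exceptional, then $Z$ is bounded.
\end{lem}

\begin{proof}
Let $r\to\infty$ along a sequence in $Z$. By \eqref{eq:small}, $V$ contains $(1,v)$ for infinitely many values of $v$, so $V=\C^2$. By \eqref{eq:Qev}, the equation $N\psi_\ev=0$ reads
\begin{equation}\label{eq:Z}
\nu+\beta_1k-\alpha_1=\zeta v,\qquad (\nu+\beta_2k-\alpha_2)\,v=\epsilon^{-1}-\bar\zeta .
\end{equation}
The second equation shows that $\zeta=a_{12}+\ii kb_{12}$ is bounded. The first then shows that $\nu+\beta_1k$ is bounded. Since $\nu\geq r$, we get $|k|\to\infty$ and so $b_{12}=0$. Since $\nu>\sqrt2|k|$, we also get $|\beta_1|\geq\sqrt2$. This proves the lemma outside the family $b_{12}=0$, $|\beta_1|\geq\sqrt2$, for which \eqref{eq:Z} is solved in Appendix~\ref{app}.
\end{proof}

\subsection{The signature formula}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
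On $\Gamma_\delta(\lambda)$ we have $\kappa>0$ and $r^2\geq(\lambda^2+\delta^2)^{-1}$. For small $\lambda$ and $\delta$, the arc and the points $(\pm1/\lambda,0)$ therefore lie outside $Z$. By \eqref{eq:J},
\[
\Im(z^*Nz)=\kappa\,z^*Jz\geq0\qquad(z\in V).
\]
So along the arc the eigenvalues of $N$ lie in the closed upper half-plane. None of them is zero, for a null vector would lie in $\ker J=\C\psi_\ev$ and give a point of $Z$. The sum $\theta$ of their arguments, each taken in $[0,\pi]$, is thus a continuous argument of $\det N$. The factor $1-uv$ stays in the right half-plane, and becomes real at both ends as $\delta\to0$. Proposition~\ref{prop:S} gives
\begin{equation}\label{eq:ends}
\frac1{2\pi\ii}\int_{\Gamma_\delta(\lambda)}S^{-1}\dd S=\frac{\theta_+-\theta_-}{\pi}+o(1)\qquad(\delta\to0),
\end{equation}
where $\theta_+$ and $\theta_-$ are the values of $\theta$ at the initial and the final point.

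As $\delta\to0$, these points satisfy $\kappa\to0$ and $k=\pm1/\lambda+O(\kappa^2)$. There
\[
N=N_\pm+\ii\kappa\,\Pi J|_V+O(\kappa^2),\qquad N_\pm:=N(\pm1/\lambda,0),
\]
with $J$ evaluated at $(\pm1/\lambda,0)$. A positive eigenvalue of $N_\pm$ contributes $0$ to the limit of $\theta_\pm$, and a negative one contributes $\pi$. A zero eigenvalue contributes $\pi/2$. Indeed, every unit null vector $z$ has $z^*Jz>0$ because we are outside $Z$. As $J$ has rank one, the zero eigenvalue is simple, and it is perturbed to $\ii\kappa z^*Jz+O(\kappa^2)$. Hence $\theta_\pm\to\frac\pi2(\dim V-\sigma_\pm)$ for all small $\lambda$, and \eqref{eq:ends} gives the result.
\end{proof}

\section{Anomaly classification}\label{sec:class}

We now derive Table~\ref{tab:w} from Theorem~\ref{thm:sig}. Let $\kappa=0$ and $k\to s\infty$, with $s=\pm$. From \eqref{eq:modes} and \eqref{eq:N},
\begin{equation}\label{eq:lim}
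\nu=s\sqrt2\,k+o(1),\qquad kv\to\frac{s\sqrt2-1}{2\epsilon},\qquad t\to\frac{s}{\sqrt2\,\epsilon},\qquad kvt\to\frac{2-s\sqrt2}{4\epsilon^2}>0 .
\end{equation}

\subsection{Case $\dim V=0$}

Both signatures vanish and $w_\infty=0$. This covers $\fA_{1,2}$, $\mathfrak B$ with $\alpha=0$, and $\mathfrak C$ with $a_4=0$.

\subsection{Case $\dim V=1$}\label{sec:one}

Here $\sigma_s$ is the eventual sign of $z^*Nz=\tau+z^*Qz$.

If $z=(0,1)$ and $\tau=\alpha-\beta k$, then
\[
z^*Nz=\alpha-\beta k-vt .
\]
So $\sigma_s=-s\sign\beta$ if $\beta\neq0$, $\sigma_s=\sign\alpha$ if $\beta=0\neq\alpha$, and $\sigma_s=-s$ if $\alpha=\beta=0$. Accordingly $w_\infty$ equals $\sign\beta$, $0$ or $1$. This covers $\fA_{1,4}$, and also $\mathfrak C$ with $a_4\neq0$, where $\alpha=a_2/a_4$ and $\beta=0$.

If $z=(1,\mu)$ and $\tau=\tau_0-\gamma k$, then
\[
z^*Nz=\sqrt2\,|k|-\gamma k+O(1).
\]
For $|\gamma|\neq\sqrt2$ we get $\sigma_s=\sign(\sqrt2-s\gamma)$, hence $w_\infty=h(\gamma)$. This covers $\fA_{2,3}$, $\fA_{2,4}$ and $\mathfrak B$ with $\alpha\neq0$, where $\gamma$ equals $-\beta$, $\beta|a_{11}|^2$ and $1/\alpha$ respectively.

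\subsection{Case $\dim V=2$}

This is the class $\fA_{3,4}$, where
\[
N=\begin{pmatrix}(\beta_1+s\sqrt2)k+O(1)&t-\zeta\\ t-\bar\zeta&\alpha_2-\beta_2k-vt\end{pmatrix}.
\]
An end $s$ with $\det N<0$ has $\sigma_s=0$. At an end with $\det N>0$ the matrix is definite, and the contribution to $w_\infty$ is $-s\sigma_s/2=-s\sign N_{22}$.

\paragraph{Case $B_+B_-\neq0$.} We have $\det N=-B_sk^2+O(|k|)$. If $B_s<0$, then $\beta_2\neq0$ and this end contributes $\sign\beta_2$. Thus $w_\infty=0$ if both $B_\pm$ are positive, and otherwise
\[
w_\infty=\sign\beta_2\cdot\#\{s:B_s<0\}.
\]
If $B_+B_-<0$, then $\sign\beta_2=\sign B_+$, because $B_+-B_-=2\sqrt2\beta_2$. If both $B_\pm$ are negative, then $\sign\beta_2=\sign(\sqrt2-\beta_1)$, because $\beta_2(\beta_1-\sqrt2)\leq B_-<0$.

\paragraph{Case $b_{12}=\beta_2=0$, $\alpha_2\neq0$.} We have $\det N=\alpha_2(\sqrt2+s\beta_1)|k|+O(1)$ and $N_{22}\to\alpha_2$. For $|\beta_1|<\sqrt2$ the two ends have the same signature, so $w_\infty=0$. For $|\beta_1|>\sqrt2$ only $s=\sign(\alpha_2\beta_1)$ contributes, so $w_\infty=-\sign\beta_1$.

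\paragraph{Case $b_{12}=\beta_2=\alpha_2=0$.} By \eqref{eq:lim}, $\det N\to-E_s/(4\epsilon^2)$ and $\sign N_{22}=-s$. An end contributes $1$ if $E_s<0$, and $0$ if $E_s>0$.

\medskip
This establishes Table~\ref{tab:w}. The exceptional conditions of Theorem~\ref{thm:class} are treated at the end of the appendix.

\appendix
\section{The family $b_{12}=0$, $|\beta_1|\geq\sqrt2$}\label{app}

This appendix concerns only this subfamily of $\fA_{3,4}$. Put $\eta=1/(2\epsilon)$ and $a=a_{12}$. Eliminating $\omega$ between the two components of $H\psi=\omega\psi$ for the evanescent wave gives $\nu-k+(\nu+k)v^2=2v\,(m+\epsilon(\nu^2-k^2))$, that is,
\begin{equation}\label{eq:factor}
(\nu-k-\eta v)(\nu+k-\eta/v)=\eta^2(1-4\epsilon m).
\end{equation}
The first factor tends to $+\infty$ with $r$.

\begin{proof}[End of the proof of Lemma~\ref{lem:Z}]
Along our sequence in $Z$, the equations \eqref{eq:Z} show that $a$ is real and that
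\begin{equation}\label{eq:Z2}
\nu+\beta_1k=\alpha_1+av,\qquad \nu+\beta_2k=\alpha_2+(2\eta-a)/v ,
\end{equation}
for infinitely many values $v\to0$.

\emph{Suppose $4\epsilon m\neq1$.} The two right-hand sides are different Laurent polynomials in $v$, so $\beta_1\neq\beta_2$. Solving \eqref{eq:Z2} expresses $k$ and $\nu$ as real combinations of $1/v$, $1$ and $v$, and these must satisfy \eqref{eq:factor} identically. Two Laurent polynomials whose product is a nonzero constant are monomials. The factors in \eqref{eq:factor} are therefore $\eta\xi/v$ and $\eta\chi v$, with $\xi>0$ and $\xi\chi=1-4\epsilon m$. Thus
\[
2\nu=\eta\Big(\frac{1+\xi}v+(1+\chi)v\Big),\qquad 2k=\eta\Big(\frac{1-\xi}v-(1-\chi)v\Big).
\]
Comparing the coefficients of $v^{\pm1}$ in \eqref{eq:Z2} gives $\xi\neq1$, $\chi\neq1$ and
\[
\beta_1=\frac{\xi+1}{\xi-1},\qquad \beta_2=\frac{1+\chi}{1-\chi},\qquad a=\eta\,\frac{1-\xi\chi}{1-\xi},\qquad 2\eta-a=\eta\,\frac{1-\xi\chi}{1-\chi}.
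\]
The sum of the last two equations rearranges to $\xi+\xi^{-1}+\chi+\chi^{-1}=4$. As $\xi+\xi^{-1}>2$, this forces $\chi<0$. The same relation gives
\[
4\kappa^2=4\nu^2-8k^2-8\eta^2(1+\xi\chi)=\frac{\eta^2}{\xi\chi}\Big(\frac{\xi(1+\chi)}v-\chi(1+\xi)v\Big)^2 .
\]
This is negative for small $v>0$, a contradiction.

\emph{Hence $4\epsilon m=1$.} Then \eqref{eq:factor} gives $v=\eta/(\nu+k)$ for all large $r$, and \eqref{eq:Z2} becomes
\[
(\nu+\beta_1k-\alpha_1)(\nu+k)=a\eta,\qquad \nu+\beta_2k-\alpha_2=(2-a/\eta)(\nu+k).
\]
This system has infinitely many solutions $(k,\nu)$ with $\nu+k>0$. If the second equation is an identity, we are in the first case of \eqref{eq:exc}. Otherwise it defines a line. For $a\neq0$ the first equation defines a hyperbola, since $\beta_1\neq1$, and a line meets a hyperbola at most twice. So $a=0$, and the lines $\nu+\beta_1k=\alpha_1$ and $\nu+(2-\beta_2)k=-\alpha_2$ coincide. This is the second case of \eqref{eq:exc}.
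\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class} for exceptional conditions]
Let $c=0$ in the first case of \eqref{eq:exc} and $c=v$ in the second. From \eqref{eq:Qev} and $v(\nu+k)=\eta$ we find $N\psi_\ev=\rho\,(1,c)$, where $\rho=\nu+\beta_1k-\alpha_1-av$. Therefore
\[
\det N=\rho F,\qquad F=N_{22}-cN_{12}=\alpha_2-\beta_2k+\ii\kappa-(v+c)t .
\]
The factor $\rho$ is real, analytic along the arc and nonzero at $k=0$, so it cancels from $S$. Moreover $\Im F=\kappa(1+cv)/(1-v^2)>0$ on the arc. Thus \eqref{eq:ends} holds with $\theta=\arg F\in(0,\pi)$. At $\kappa=0$ and $k\to\pm\infty$, the number $F$ has the same sign as $\alpha_2-\beta_2k-vt$. The first computation of Section~\ref{sec:one} now gives the stated values.
\end{proof}

\end{document}
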